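# A short proof of the unit-subsidy theorem for chores with binary marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar and Sadhukhan proved that chores with marginal costs in $\{0,1\}$ can be allocated, in polynomial time, so that the allocation is EF1 and becomes envy-free when at most $n-1$ of the $n$ agents are paid one dollar each. We give a half-page proof that uses no prior results. The idea is that when the chores run out, a one-dollar fine can stand in for a missing chore. A separate section extends the full statement, including EF1, to goods and to mixtures of goods and chores.

## 1. Introduction

### The theorem

There are $n$ agents and a set $M$ of $m$ chores. Write $B+e$ for $B\cup\{e\}$. Agent $i$ has a cost function $c_i$ on the subsets of $M$, given by a value oracle, with $c_i(\emptyset)=0$ and

$$c_i(B+e)-c_i(B)\in\{0,1\}\qquad\text{for all } B\subseteq M,\ e\in M\setminus B.$$

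Equivalently, the valuation $v_i=-c_i$ is *negative dichotomous*. Costs are therefore integer-valued and monotone. Nothing else is assumed.

An *allocation* $A=(A_1,\dots,A_n)$ consists of disjoint subsets of $M$, called bundles. It is *complete* if they cover $M$. Given subsidies $p\in\mathbb R^n_{\ge0}$, the pair $(A,p)$ is *envy-free* if

$$c_i(A_i)-p_i\le c_i(A_j)-p_j\qquad\text{for all } i,j.$$

The allocation $A$ is *envy-free* if $(A,0)$ is. It is *EF1* if, for all $i,j$, removing at most one chore from $A_i$ leaves a bundle that costs $i$ at most $c_i(A_j)$.

Call $(A,p)$ a **solution** if

- $A$ is complete and EF1,
- $(A,p)$ is envy-free, and
- $p\in\{0,1\}^n$ and $\sum_i p_i\le n-1$.

**Theorem 1** (Sarkar and Sadhukhan [9, Theorem 5]). *A solution always exists and can be computed in polynomial time.*

As observed in [9], the bound $n-1$ is tight. Take $n-1$ chores and $c_i(B)=|B|$. Some bundle is empty, so envy-freeness forces $p_i\ge|A_i|$ for every $i$.

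### Previous work

The study of worst-case subsidy bounds in this model goes back to Halpern and Shah [4]. One dollar per agent suffices for additive goods (Brustle et al. [2]), for additive goods and chores (Lu, Mackenzie and Suzuki [7]), and for goods with binary marginals (Barman et al. [1]). For general monotone chores with marginals at most one, a total subsidy of $n(n-1)/2$ suffices (Kawase et al. [5]), as does $O(n^{3/2}\sqrt{\log n})$ (Dupré la Tour and Suzuki [3]).

To my knowledge, the only previous proof of Theorem 1 is that of [9]. It has two stages.

The first stage is an algorithm of Tao, Wu, Yu and Zhou [10]. It applies three prioritised rules and reaches an envy-free allocation with at most $n-1$ chores left over. Its correctness is imported from [10].

The second stage assigns the leftover chores and defines the subsidised agents by a backward closure in the graph of ties. Its analysis uses three lemmas about the terminal state of the first stage and about this closure. Envy-freeness is then checked for three classes of agents, with subcases [9, Lemmas 2–4 and Theorem 4].

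### What is new

Section 2 replaces **both** stages, including the imported one, by a single repeated step. Two changes make this possible.

1. **Fines stand in for missing chores.** A round with too few chores is then handled like any other round. There is no completion stage and no subsidy set to construct: we pay everyone who was not fined.
2. **We deal the chores first and repair afterwards.** If a deal creates envy, one chain of inequalities shows how to place a chore at no cost. No rule priorities or terminal-state properties are needed.

I keep three ideas from [10]: growing an envy-free partial allocation, dealing chores to a sink component of the graph of ties, and passing bundles along ties. The last is a variant of the cycle elimination of Lipton et al. [6]. Placing the final chores in the sink component, and the one-line check of EF1, are as in [9].

Section 3 proves a stronger form of the extension of Theorem 1 given in [9]. It is not needed for Theorem 1.

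## 2. Proof of Theorem 1

**Lemma.** *Let $X$ be an envy-free allocation whose set $R$ of unallocated items is nonempty. In polynomial time one can find either a solution or an envy-free allocation with fewer unallocated items.*

**Proof.** Draw an arc $i\to j$ whenever $c_i(X_j)=c_i(X_i)$. For each agent, form the set of agents she can reach, herself included, and let $S$ be a smallest of these sets. No arc leaves $S$. By minimality, every agent in $S$ can reach all of $S$.

> **The deal.** Give each agent in $S$ one chore from $R$. If the chores run out, fine each remaining agent in $S$ one dollar instead.

Let $A$ be the resulting allocation and $f\in\{0,1\}^n$ the vector of fines.

*Case 1: $c_i(A_i)+f_i\le c_i(A_j)+f_j$ for all $i,j$.*

If nobody was fined, then $A$ is envy-free and has fewer unallocated chores than $X$. Otherwise the chores ran out, so $A$ is complete. Put $p_i=1-f_i$. Then $(A,p)$ is envy-free, $p\in\{0,1\}^n$, and some $p_i$ is $0$. Moreover $A$ is EF1, because $A_i$ is $X_i$ plus at most one chore and $c_i(X_i)\le c_i(X_j)\le c_i(A_j)$. So $(A,p)$ is a solution.

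*Case 2: $c_i(A_j)+f_j<c_i(A_i)+f_i$ for some $i,j$.*

The deal raises an agent's cost plus fine by at most one, and only if she is in $S$. Hence

$$c_i(X_i)\;\le\; c_i(X_j)\;\le\; c_i(A_j)\;\le\; c_i(A_j)+f_j\;<\;c_i(A_i)+f_i\;\le\; c_i(X_i)+\mathbf 1[i\in S].$$

All terms are integers, so $i\in S$ and the first four terms are equal. In particular $i\to j$, so $j\in S$. Also $f_j=0$, so $j$ was dealt a chore. Finally, $c_i(A_j)=c_i(X_i)$.

Go back to $X$ and take a simple path $j\to\dots\to i$. Give each agent on the path, other than $i$, the $X$-bundle of her successor, and give $A_j$ to $i$. The bundles are now those of $X$, except that $X_j$ has gained a chore. Every agent's own cost is the same as in $X$, and no bundle has become cheaper for anyone. So this allocation is envy-free and has one fewer unallocated chore. ∎

**Proof of Theorem 1.** Start from the empty allocation and apply the lemma repeatedly. Within $m$ rounds we obtain either a solution or a complete envy-free allocation, which is a solution with $p=0$. Each round needs only the $2n^2$ values $c_i(X_j)$ and $c_i(A_j)$, and $O(n)$ searches in a graph on $n$ vertices. ∎

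## 3. A supplement: goods and mixed items

Now let the agents have valuations $v_i$ with $v_i(\emptyset)=0$, and let $M$ be partitioned into *goods* and *chores*. For every agent and every bundle, adding a good changes the value by $0$ or $1$, and adding a chore changes it by $0$ or $-1$. These are the *objective signed dichotomous* valuations of [9].

Envy-freeness and solutions are defined as before, with $c_i=-v_i$. EF1 takes its usual two-sided form: for all $i,j$ there is $Z\subseteq A_i\cup A_j$ with $|Z|\le1$ and $v_i(A_i\setminus Z)\ge v_i(A_j\setminus Z)$.

**Theorem 2.** *For objective signed dichotomous valuations, a solution always exists and can be computed in polynomial time.*

Without the EF1 requirement, this is due to Barman et al. [1] for goods and to Sarkar and Sadhukhan [9, Theorem 6] in general. As noted in [9], neither construction guarantees EF1. To my knowledge, the EF1 guarantee is new even when all items are goods. It cannot be extended to all monotone valuations, where EF1 can be incompatible with envy-freeness under any subsidies (Panchapakesan and Vaish [8]).

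**Proof.** It suffices to prove the lemma in this setting. Let $X$ be envy-free with unallocated set $R\neq\emptyset$. Put $u_i=v_i(X_i)=\max_k v_i(X_k)$. As before, $i\to k$ means $v_i(X_k)=u_i$.

**(a) $R$ contains only chores.** The proof in Section 2 applies unchanged. It uses only that costs are integers and that adding an item of $R$ raises a cost by $0$ or $1$.

**(b) $R$ contains a good $g$ and a chore $e$.** Construct a set $Q$ in the same way as $S$, but with the arcs reversed. Then no arc enters $Q$, and its agents can all reach one another. Fix $j\in Q$ and define

$$\mu(B)=\max_{i\in Q}\,\bigl(v_i(B)-u_i\bigr).$$

Along the sequence

$$X_j+e,\qquad X_j+e+g,\qquad X_j+g,$$

the integer $\mu$ rises by $0$ or $1$ at each step. It starts at most $0$, and it ends at least $0$ because $v_j(X_j+g)\ge u_j$. So one of these three bundles, say $B$, has $\mu(B)=0$. Let $i\in Q$ attain this maximum. An agent $k\notin Q$ has no arc to $j$, so $v_k(B)\le v_k(X_j)+1\le u_k$.

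Pass bundles along a simple path from $j$ to $i$ as in Section 2, giving $B$ to $i$. (If $i=j$, just replace $X_j$ by $B$.) Every agent $k$ values her own bundle at $u_k$ and every bundle at most $u_k$. So the new allocation is envy-free, and it has fewer unallocated items.

**(c) $R$ contains only goods.** Here dollars stand in for goods, and we exchange them for real goods one at a time. Exchanging a dollar for a good also appears in [1].

A *package* is a bundle of $X$ together with at most one *token*, which is a dollar or a good from $R$. Each good is used at most once, and a dollar adds $1$ to the value of a package. We maintain an assignment of packages to agents such that

- nobody envies another agent's package, and
- the $X$-bundle in each agent $i$'s package is worth $u_i$ to her.

Initially agent $i$ holds $X_i$ and a dollar.

Agent $i$ values her own package at least $u_i$ and every package at most $u_i+1$. Write $i\Rightarrow k$ if she values $k$'s package at $u_i+1$, allowing $k=i$. In that case $k$'s package has a token, and its $X$-bundle is worth $u_i$ to $i$. An agent with no outgoing $\Rightarrow$-arc envies nobody.

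While some agent $j$ holds a dollar and some good $g\in R$ is unused, do the following. Replace $j$'s dollar by $g$. This makes her package no more valuable to anyone, so only $j$ can now be envious. Let $D$ be the set of agents now reachable from $j$ by one or more $\Rightarrow$-arcs.

- If $j\in D$, then $j$ lies on a simple $\Rightarrow$-cycle, possibly a loop. Give each agent $i$ on the cycle the package she points to. It is worth $u_i+1$ to her, so she envies nobody, and its $X$-bundle is worth $u_i$ to her.
- If $j\notin D$, remove the tokens of all agents in $D$. Any removed goods become unused. Every arc starting in $D\cup\{j\}$ ended in $D$, so these agents now have no outgoing arcs and envy nobody.

In both cases the other agents keep their packages and no package gains value. So both invariants are restored.

Each pass reduces the number of dollars and leaves its good $g$ in a package. The loop therefore stops after at least one and at most $n$ passes, and at that point some token is a good.

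If no dollar remains, we have an envy-free allocation with fewer unallocated items. Otherwise all of $R$ is used. The packages then form an envy-free pair $(A,p)$ in which $A$ is complete, $p\in\{0,1\}^n$, and some $p_i$ is $0$. Removing at most one good from any $A_k$ leaves a bundle of $X$, which agent $i$ values at most $u_i\le v_i(A_i)$. So $A$ is EF1, and $(A,p)$ is a solution. ∎
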